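\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Car}{Car}

\title[Sharp maximal inequalities for MT series]{Sharp maximal inequalities for Malmquist-Takenaka series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A20, 42A50; Secondary 30J10}
\keywords{Malmquist-Takenaka system, Carleson's theorem, Blaschke products, porous sets}

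\begin{document}

\begin{abstract}
We determine how large the maximal partial sum operator of a Malmquist-Takenaka system can be when the location of the zeros is given. If the zeros lie in the disc of radius $r$, the optimal bound on $L^p$ is of order $(\log\frac{e}{1-r})^{1/p}$ for every $1<p<\infty$; this was known for $p=2$. For zeros in an arbitrary set, the logarithm is replaced by a packing constant, which is finite exactly for porous sets. Both results follow from a two-sided restricted weak type estimate for an arbitrary sequence of zeros taken in its worst order.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier series of a function in the Hardy space $H^2$ is its expansion along the chain of subspaces $z^nH^2$, in which each step asks for one more zero at the origin. One may ask instead for zeros at prescribed points $a=(a_n)_{n\geq0}$ of the unit disc $\D$. We always assume that
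\begin{equation}\label{complete}
\sum_{n}(1-|a_n|)=\infty .
\end{equation}
Put
\[
b_n(z)=\frac{\ov{a_n}}{|a_n|}\,\frac{a_n-z}{1-\ov{a_n}z},\qquad
B_n=\prod_{j<n}b_j,\qquad
\phi_n(z)=B_n(z)\frac{\sqrt{1-|a_n|^2}}{1-\ov{a_n}z},
\]
with $b_n(z)=z$ if $a_n=0$. The functions $\phi_n$ form the Malmquist-Takenaka (MT) system. It is an orthonormal basis of $H^2$ and, by a theorem of Coifman and Peyri\`ere \cite{CP}, a basis of $H^p$ for $1<p<\infty$. Pointwise convergence on the circle $\T$ is controlled by the maximal partial sum operator
\[
T^af=\sup_n|S_nf|,\qquad S_nf=\sum_{j<n}\langle f,\phi_j\rangle\phi_j .
\]

For $a_n\equiv0$, the boundedness of $T^a$ on $L^p$ is the Carleson-Hunt theorem \cite{Car,Hunt}. Mnatsakanyan \cite{Mna22} considered sequences with $|a_n|\leq r$. With $R=\log\frac{e}{1-r}$, he bounded the norm of $T^a$ on $L^p$ by $C_pR$ for $1<p<2$ and by $C_pR^{1/2}$ for $p\geq2$, and he gave examples with norm at least $cR^{1/2}$ for $p\leq 2$. This settles $p=2$ and leaves the other exponents open. He also proved an $L^2$ bound for zeros in a non-tangential approach region. For $k$ such regions he placed the worst $L^2$ norm between $\sqrt{\log k}$ and $k$, and he raised the case of infinitely many regions. In \cite{Mna24} he obtained an $L^2$ bound for a particular sequence which accumulates at every point of $\T$.

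\begin{Question}
Given the location of the points $a_n$, how large can the norm of $T^a$ on $L^p$ be?
\end{Question}

We begin with the answer for discs.

\begin{theorem}\label{disc}
Let $1<p<\infty$ and $0\leq r<1$. Then
\[
\sup\big\{\|T^a\|_{L^p\to L^p}:\ |a_n|\leq r\text{ for all }n\big\}\sim_p\Big(\log\frac{e}{1-r}\Big)^{1/p}.
\]
\end{theorem}

The disc can be replaced by any set. Let $|\cdot|$ be normalized Lebesgue measure on $\T$. For a half-open dyadic arc $I$ and a family $\cF$ of such arcs, put
\[
Q(I)=\{t\zeta:\ \zeta\in I,\ 1-|I|\leq t<1\},\qquad
\Car\cF=\sup_{J\text{ dyadic}}\frac1{|J|}\sum_{I\in\cF,\ I\subset J}|I| .
\]
For a nonempty set $E\subset\D$, define
\[
D(E)=\Car\{I:\ Q(I)\cap E\neq\emptyset\}\in[1,\infty].
\]

\begin{theorem}\label{sets}
For every $1<p<\infty$ and every nonempty $E\subset\D$,
\[
\sup\big\{\|T^a\|_{L^p\to L^p}:\ a_n\in E\text{ for all }n\big\}\sim_pD(E)^{1/p}.
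\]
\end{theorem}

This answers the questions on approach regions. Let $\Delta$ be the open triangle with vertices $1$ and $(1\pm i)/2$. Call $E$ \emph{porous} if there is an integer $m\ge1$ such that each dyadic arc $J$ contains a dyadic arc $I$ with $|I|=2^{-m}|J|$ and $Q(I)\cap E=\emptyset$.

\begin{corollary}\label{regions}
Let $1<p<\infty$. The supremum in Theorem \ref{sets} is finite if and only if $E$ is porous. If $E=\zeta_1\Delta\cup\dots\cup\zeta_k\Delta$ with $\zeta_j\in\T$, it is at most $C_p(\log(1+k))^{1/p}$, and this order is attained for equidistant points $\zeta_j$.
\end{corollary}

Both theorems come from a result which also takes into account how many zeros lie in each part of the disc. Given the sequence $a$, put
\[
\rho(I)=\frac1{|I|}\sum_{n:\ a_n\in Q(I)}(1-|a_n|),\qquad
D_\eps=\Car\{I:\ \rho(I)>\eps\}.
\]
By \eqref{complete} we have $\rho(\T)=\infty$, so $D_\eps\geq1$.

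\begin{theorem}\label{main}
For every $1<p<\infty$ and every sequence $a$,
\[
\sup_\pi\|T^{a\circ\pi}\|_{L^{p,1}\to L^{p,\infty}}\sim_p\kappa_p(a):=\sup_{0<\eps\leq1}\eps^{-1/p}\min(1,\eps D_\eps),
\]
where $\pi$ runs over all permutations of the indices.
\end{theorem}

\begin{corollary}\label{range}
Let $1<p<\infty$ and $\gamma=\limsup_{\eps\to0}\log D_\eps/\log(1/\eps)$. If $\gamma<1-1/p$, then $T^{a\circ\pi}$ is bounded on $L^p$, uniformly in $\pi$. If $\gamma>1-1/p$, then $T^{a\circ\pi}$ is unbounded on $L^p$ for some $\pi$.
\end{corollary}

At $\gamma=1-1/p$, Theorem \ref{main} decides the restricted weak type, but we do not decide the strong type. Nor do we determine the norm for one prescribed ordering. The sequence of \cite{Mna24} shows that this norm can be finite when $\kappa_2(a)=\infty$.

For $p<2$, the upper bound in Theorem \ref{disc} could also be obtained by interpolating the $L^2$ estimate of \cite{Mna22} for the large scales with the trivial $L^1$ estimate. The main difficulty is $p>2$. We handle it with a distributional inequality for bounded functions, Proposition \ref{core}, which requires nothing of the zeros. Its proof follows a Brownian path in the disc and selects intervals of indices on which the modulated Riesz projections become large. These intervals are counted by a variant of the $TT^*$ argument of \cite{Mna22}, and the zeros in them are weighed by Parseval's identity. The selection is then iterated as in the John-Nirenberg inequality \cite{JN}. The idea of combining a count of frequencies with exponential decay goes back to Carleson's $\log\log n$ estimate for Fourier series in \cite{Car}. Time-frequency analysis enters only through the generalized Carleson theorem of Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST}, which extends \cite{Lie,ZK,Mna22}.

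Section \ref{sec:carleson} states the form of Carleson's theorem that we need, and Section \ref{sec:partial} collects facts about partial sums and Blaschke products. Section \ref{sec:core} contains the distributional inequality. The two halves of Theorem \ref{main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the other results are deduced in Section \ref{sec:deduce}. The Appendix answers a question from \cite{Mna22} on M\"obius invariance in $L^p$.

The constants implicit in $\lesssim$ and $\sim$ are absolute unless a dependence is indicated. We write $p'$ for the conjugate exponent, $M$ for the uncentered Hardy-Littlewood maximal operator, and $\cH$ for the orthogonal projection of $L^2$ onto $H^2$. For $z\in\D$, let $k_z(\zeta)=(1-\ov z\zeta)^{-1}$, $P_z=(1-|z|^2)|k_z|^2$ and $P_z[g]=\int_\T gP_z$. The arc $mI$ is concentric with $I$ and has measure $\min(1,m|I|)$. We shall use several times that
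\begin{equation}\label{half}
|1-tu|\geq\tfrac12|1-u|\qquad(0\leq t\leq1,\ |u|\leq1).
\end{equation}

\section{Carleson's Theorem for Distant Zeros}\label{sec:carleson}

\subsection{General Phases}
The following is a special case of \cite[Theorem 1.1]{BDJST}. In this subsection $|\cdot|$ is Lebesgue measure on $\R$.

\begin{prop}\label{metric}
Let $\xi_0<\dots<\xi_N$ be real numbers, and let $\psi_0,\dots,\psi_N:\R\to\R$ have Lipschitz derivatives. Suppose that for $n<m$
\[
C_1^{-1}\leq\frac{\psi_m'-\psi_n'}{\xi_m-\xi_n}\leq C_1,\qquad
\int_\R|\psi_m''-\psi_n''|\leq C_1(\xi_m-\xi_n).
\]
Then, for $1<q\leq2$, Borel sets $A,G\subset\R$ and $|g|\leq\one_A$,
\[
\int_G\max_n\sup_{0<r_1<r_2}\Big|\int_{r_1<|x-y|<r_2}g(y)e^{-i\psi_n(y)}\frac{dy}{x-y}\Big|\,dx\lesssim_{C_1,q}|G|^{1/q'}|A|^{1/q}.
\]
\end{prop}

\begin{proof}
We may assume $\psi_n(0)=0$. For the Hilbert kernel, the cited theorem gives this conclusion if each interval $I$ has an associated metric $d_I$ on the phases with the following properties. The metric $d_I$ dominates the oscillation of the difference of two phases on $I$, and it increases with $I$. It grows by a bounded factor when $|I|$ is doubled, and at least doubles when $|I|$ is multiplied by a large constant. Each $d_I$-ball is covered by boundedly many balls of half the radius. Finally, for some $\delta>0$ and all Lipschitz functions $\chi$ supported in $I$,
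\[
\Big|\int e^{i(\psi_m-\psi_n)}\chi\Big|\lesssim|I|\big(\|\chi\|_\infty+|I|\,\|\chi'\|_\infty\big)\big(1+d_I(\psi_m,\psi_n)\big)^{-\delta}.
\]
Take $d_I(\psi_m,\psi_n)=C_1|I|\,|\xi_m-\xi_n|$. The last property holds with $\delta=1$ by one integration by parts, and the others are immediate.
\end{proof}

\subsection{Blaschke Phases}
The next lemma is a local form of the estimate for small scales in \cite{Mna22}.

\begin{lemma}\label{distant}
Let $W\subset\T$ be an arc with $|W|\leq1/16$. Let $\Gamma_n$ be the partial Blaschke products of a finite or infinite sequence of points at distance at least $|W|$ from $3W$. If $1<q\leq2$ and $|g|\leq\one_A$ with $A\subset3W$, then
\[
\int_W\sup_n\sup_{0\leq t<1}|\cH(\ov{\Gamma_n}g)(tx)|\,dx\lesssim_q|W|^{1/q'}|A|^{1/q}.
\]
\end{lemma}

\begin{proof}
It suffices to treat a finite sequence $(c_j)$. Identify $3W$ with an interval of $\R$, and write $\Gamma_n(e^{iy})=e^{i\psi_n(y)}$ there. Then $\psi_n'(y)=\sum_{j<n}P_{c_j}(e^{iy})$. On $3W$, each $P_{c_j}$ is comparable to its value at the center, and its derivative is $O(P_{c_j}/|W|)$. Extend $\psi_n'$ continuously to $\R$ so that it is constant on either side of $3W$. Proposition \ref{metric} then applies with an absolute constant $C_1$, where $\xi_n$ is the value of $\psi_n'$ at the center. Since
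\[
\Big|\frac1{1-te^{is}}-\frac is\one_{|s|>1-t}\Big|\lesssim1+\frac{1-t}{(1-t)^2+s^2}\qquad(|s|\leq\pi),
\]
our integrand is bounded by a multiple of the one in that proposition plus a multiple of $Mg$. Finally, $\int_WMg\lesssim_q|W|^{1/q'}\|g\|_q$.
\end{proof}

\section{Partial Sums and Blaschke Products}\label{sec:partial}

\subsection{Partial Sums Seen from a Point of the Disc}
The functions $\phi_l,\dots,\phi_{m-1}$ span $B_lH^2\ominus B_mH^2$; see \cite{CP}. For $f\in L^2$, put
\[
F_n=\cH(\ov{B_n}f),\qquad\text{so that}\qquad F_n(z)=\langle f,B_nk_z\rangle\quad(z\in\D).
\]
The orthogonal projection of $f$ onto $B_nH^2$ is $B_nF_n$. Thus
\begin{equation}\label{closed}
S_nf=F_0-B_nF_n,\qquad\langle f,\phi_n\rangle=\sqrt{1-|a_n|^2}\,F_n(a_n),
\end{equation}
and $T^af\leq2\sup_n|F_n|$ on $\T$. If $n\geq m$, then $\langle B_nk_w,B_mk_z\rangle=(B_n/B_m)(z)k_w(z)$. By symmetry,
\begin{equation}\label{gram}
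|\langle B_nk_w,B_mk_z\rangle|\leq|k_w(z)|\qquad\text{for all }n,m.
\end{equation}

A \emph{window} is a finite nonempty interval of indices. For $z\in\D$ and a window $\omega$, define
\begin{gather*}
\mu_z(n)=1-|b_n(z)|^2=\frac{(1-|z|^2)(1-|a_n|^2)}{|1-\ov{a_n}z|^2},\qquad\mu_z(\omega)=\sum_{n\in\omega}\mu_z(n),\\
F_n^z=F_n-F_n(z)+P_z[\ov{B_n}f],\qquad\cE_z(\omega)=\sum_{n\in\omega}\mu_z(n)|F_n^z(a_n)|^2 .
\end{gather*}
At the origin, $F_n^0=F_n$ and $\cE_0(\omega)=\sum_{n\in\omega}|\langle f,\phi_n\rangle|^2$.

These quantities are conformally invariant. Let $\varphi$ be an automorphism of $\D$, and mark with a tilde the objects built from the function $f\circ\varphi$ and the sequence $(\varphi^{-1}(a_n))$. Then
\begin{equation}\label{invariance}
\tilde\mu_z=\mu_{\varphi(z)},\qquad|\tilde F_n^z|=|F_n^{\varphi(z)}\circ\varphi|,\qquad\tilde\cE_z=\cE_{\varphi(z)}.
\end{equation}
Indeed, $\tilde b_n$ is a unimodular multiple of $b_n\circ\varphi$, and $F_n^z$ is the unique function in $H^2$ which differs from $\ov{B_n}f$ by the conjugate of an $H^2$ function vanishing at $z$.

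\subsection{Two Lemmas about Blaschke Products}

\begin{lemma}\label{inner}
Let $\theta$ be a finite Blaschke product and $1<s<\infty$. If $\theta(0)\geq0$, then $\|1-\theta\|_s^s\lesssim_s1-\theta(0)$. In general, $P_z[|\theta-\theta(z)|^s]\lesssim_s1-|\theta(z)|$ for $z\in\D$.
\end{lemma}

\begin{proof}
If $\theta(0)\geq0$, the real part of $1-\theta$ takes values in $[0,2]$ and has mean $1-\theta(0)$, and the imaginary part is its conjugate function. The first bound follows from the theorem of M.~Riesz. The second reduces to the first by an automorphism of $\D$ and a rotation of $\theta$.
\end{proof}

The second lemma says that a bounded function has little energy in a window of small mass.

\begin{lemma}\label{energy}
If $|f|\leq1$ and $s\geq2$, then for all $z\in\D$ and all windows $\omega$,
\[
\cE_z(\omega)\lesssim s^2\big(\mu_z(\omega)+e^{-s}P_z[|f|^2]\big).
\]
\end{lemma}

\begin{proof}
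By \eqref{invariance}, we may take $z=0$. Let $\omega=[l,m)$, $\theta=B_m/B_l$ and $g=\ov{B_l}f$. By \eqref{closed}, $\cE_0(\omega)$ is the squared $L^2$ norm of
\[
\cH g-\theta\cH(\ov\theta g)=(1-\theta)\cH g+\theta\cH\big((1-\ov\theta)g\big).
\]
We have $\|1-\theta\|_2^2=2(1-\prod_{n\in\omega}|a_n|)\leq2\mu_0(\omega)$, which takes care of the second term. For the first, recall that $\|\cH g\|_s\leq Cs\|g\|_s$, and note that $\|g\|_s^s\leq\|f\|_2^2$. With $\lambda=eCs$, we get
\[
\int|1-\theta|^2|\cH g|^2\leq2\lambda^2\mu_0(\omega)+4\lambda^{2-s}\|\cH g\|_s^s
\leq2\lambda^2\mu_0(\omega)+4\lambda^2e^{-s}\|f\|_2^2.\qedhere
\]
\end{proof}

\section{A Maximal Inequality inside the Disc}\label{sec:core}

\begin{prop}\label{core}
There is an absolute constant $C$ with the following property. Let $a$ be arbitrary, $|f|\leq1$, $0<r<1$, $R=\log\frac e{1-r}$ and $K\geq e^2$. Then
\[
\big|\{x\in\T:\ \sup_n|F_n(rx)|>C\log^2K\}\big|\lesssim\frac RK\|f\|_2^2 .
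\]
\end{prop}

Fix $a,f,r,K$ for the rest of the section, and put
\[
\cO=\{z:\ |z|<r,\ P_z[|f|^2]<K/R\},\qquad\wt(z,\omega)=1+R\mu_z(\omega).
\]
We call $\wt(z,\omega)$ the weight of the pair $(z,\omega)$. Lemma \ref{energy} with $s=\log K$ gives
\begin{equation}\label{energyweight}
R\,\cE_z(\omega)\lesssim\wt(z,\omega)\log^2K\qquad(z\in\cO).
\end{equation}
Let $\Lambda=C_0\log K$, where $C_0\geq4$ is a large absolute constant. Until $C_0$ is fixed, implicit constants do not depend on it.

\subsection{Selection of Windows}
Let $w\in\cO$ and let $\omega$ be a window. Start a planar Brownian motion $Z_t$ at $w$, and let $\sigma$ be its exit time from $\cO$. At first, all indices in $\omega$ are \emph{active}. Whenever $t<\sigma$ and $|F_n^w(Z_t)|\geq\Lambda$ for an active $n$, we take the least such $n$ and the largest window $\eta\ni n$ which consists of active indices $m$ with
\[
|F_m^w(Z_t)|\geq\Lambda/2 .
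\]
We call $(Z_t,\eta)$ a \emph{child} of $(w,\omega)$ and make the indices in $\eta$ inactive. Several children may be created at the same time, one after another. Their windows are disjoint, so there are at most $\#\omega$ children.

Let $\tau(n)$ be the time at which $n$ becomes inactive, with $\tau(n)=\sigma$ if this never happens. It is a stopping time. Since $|F_n^w(w)|\leq1$, continuity gives $|F_n^w(Z_{\tau(n)})|\leq\Lambda$, and therefore
\begin{equation}\label{increment}
|F_n(Z_{\tau(n)})-F_n(w)|\leq\Lambda+1\qquad(n\in\omega).
\end{equation}

\begin{lemma}\label{children}
If $C_0$ is large enough, then
\[
\Ex\sum_{\text{children }(z,\eta)}\wt(z,\eta)\lesssim\Lambda^{-2}\big(R\,\cE_w(\omega)+P_w[|f|^2]\big).
\]
\end{lemma}

\begin{proof}
By \eqref{invariance} and the conformal invariance of Brownian motion, we may assume $w=0$, so that $F_n^w=F_n$. This replaces $\cO$ by its image under an automorphism sending $w$ to $0$. On that image, \eqref{energyweight} remains true and $1-|z|^2\geq(1-r)^2/4$. In particular, every child $(z,\eta)$ satisfies
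\begin{equation}\label{kernelL1}
\|k_z\|_1\lesssim\log\frac e{1-|z|}\lesssim R .
\end{equation}
Let $X$ be the expected number of children and $Y=\Ex\sum\mu_z(\eta)$. We must bound $X+RY$.

\emph{Step 1: reduction to jumps.} Call a child $(z,\eta)$ a \emph{jump} if an index $n'$ adjacent to $\eta$ is active when $\eta$ is selected. By the maximality of $\eta$, we then have
\[
|F_n(z)|\geq\Lambda,\qquad|F_{n'}(z)|<\Lambda/2,
\]
where $n\in\eta$ is the index that triggered the selection. Consider the number of maximal intervals of active indices. It starts at one, a jump increases it by at most one, and any other child decreases it by one. So the number of children is at most one more than twice the number of jumps. If there is a child but no jump, its window is $\omega$, and $|F_l(Z_t)|$ reaches $\Lambda/2$ for $l=\min\omega$. By Doob's inequality, this has probability at most $4\|f\|_2^2/\Lambda^2$. Hence
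\begin{equation}\label{jumps}
X\leq3(X_++X_-)+4\Lambda^{-2}\|f\|_2^2,
\end{equation}
where $X_+$ and $X_-$ are the expected numbers of jumps with $n'>n$ and with $n'<n$. If both neighbors of $\eta$ are active, we choose $n'>n$.

\emph{Step 2: counting jumps.} For a jump $(z,\eta)$, let $i=\min(n,n')$, $j=\max(n,n')$ and $\theta=B_j/B_i$. Define
\[
\psi=\begin{cases}
\big(B_i-\ov{\theta(z)}B_j\big)k_z&\text{if }n'>n,\\[2pt]
\big(B_j-\theta(z)B_i\big)(1-\ov{k_z})&\text{if }n'<n.
\end{cases}
\]
The quotient $\psi/B_i$ is $(1-\ov{\theta(z)}\theta(\zeta))/(1-\ov z\zeta)$ in the first case and $-z(\theta(\zeta)-\theta(z))/(\zeta-z)$ in the second. Both functions belong to $H^2\ominus\theta H^2$. Thus $\psi$ lies in the span of the $\phi_m$ with $m\in[i,j)\subset\omega$.

In the first case, $\langle f,\psi\rangle=F_n(z)-\theta(z)F_{n'}(z)$. In the second case, the identity $1-\ov{k_z}=k_z-P_z$ shows that $\langle f,\psi\rangle$ differs from $F_n(z)-\ov{\theta(z)}F_{n'}(z)$ by at most $2$. Since $\Lambda\geq8$, we may multiply $\psi$ by a unimodular constant so that
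\[
\langle f,\psi\rangle\geq\Lambda/4 .
\]
Fix one of the two kinds of jumps, and let $\Psi=\Ex\sum\psi$, with the sum taken over the jumps of that kind. Then
\begin{equation}\label{duality}
\tfrac14\Lambda X_\pm\leq\langle f,\Psi\rangle\leq\cE_0(\omega)^{1/2}\|\Psi\|_2 .
\end{equation}

To estimate $\|\Psi\|_2$, take an independent copy of the process and mark its objects with a star. The product $\langle\psi,\psi^*\rangle$ vanishes unless $i^*\in[i,j)$ or $i\in[i^*,j^*)$. Moreover, $|\langle\psi,\psi^*\rangle|\leq4|k_{z^*}(z)|$ by \eqref{gram}. For jumps of the second kind, we use here that $1-\ov{k_z(\zeta)}=-z\ov\zeta\,\ov{k_z(\zeta)}$ and $\langle B_l\ov{k_z},B_m\ov{k_{z^*}}\rangle=\langle B_lk_{z^*},B_mk_z\rangle$. By symmetry,
\[
\|\Psi\|_2^2\leq8\,\Ex^*\sum_{\psi^*}\ \Ex\sum_{\psi:\ i^*\in[i,j)}|k_{z^*}(z)| .
\]
Fix $\psi^*$. The condition $i^*\in[i,j)$ implies $m\in\eta$, where $m=i^*$ for the first kind and $m=i^*+1$ for the second. So the inner sum has at most one term, and in that term $z=Z_{\tau(m)}$. Since $|k_{z^*}|$ is majorized by its Poisson integral, optional stopping and \eqref{kernelL1} give
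\[
\Ex|k_{z^*}(Z_{\tau(m)})|\leq\|k_{z^*}\|_1\lesssim R .
\]
Hence $\|\Psi\|_2^2\lesssim RX_\pm$. Together with \eqref{duality} and \eqref{jumps}, this yields
\begin{equation}\label{count}
X\lesssim\Lambda^{-2}\big(R\,\cE_0(\omega)+\|f\|_2^2\big).
\end{equation}

\emph{Step 3: the mass.} Let $(z,\eta)$ be a child and $m\in\eta$. By the definition of $F_m^z$,
\[
|F_m(a_m)|+|F_m^z(a_m)|\geq|F_m(z)|-1\geq\Lambda/4 .
\]
Square this, multiply by $\mu_z(m)$, sum over $m$ and over the children, and take expectations:
\[
\Lambda^2Y\lesssim\sum_{m\in\omega}|F_m(a_m)|^2\,\Ex\,\mu_{Z_{\tau(m)}}(m)+\Ex\sum_{(z,\eta)}\cE_z(\eta).
\]
The function $z\mapsto\mu_z(m)=1-|b_m(z)|^2$ is bounded and superharmonic, so $\Ex\,\mu_{Z_{\tau(m)}}(m)\leq\mu_0(m)$. Applying \eqref{energyweight} to the last sum, we obtain
\[
\Lambda^2RY\lesssim R\,\cE_0(\omega)+(X+RY)\log^2K .
\]
As $Y$ is finite, the term with $RY$ on the right can be absorbed when $C_0$ is large. Thus $RY\lesssim\Lambda^{-2}R\,\cE_0(\omega)+X$, and \eqref{count} completes the proof.
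\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{core}]
We may restrict the supremum to $n<N$. We may also assume $0\in\cO$, since otherwise $R\|f\|_2^2/K\geq1$. By Lemma \ref{children} and \eqref{energyweight}, we can fix $C_0$ so that the expected total weight of the children of any pair $(w,\omega)$ is at most $\frac12\wt(w,\omega)$.

Run one Brownian motion from $0$ until its exit time $\sigma$ from $\cO$. Generation $0$ is the single pair $(0,[0,N))$. Generation $j+1$ consists of the children of the pairs of generation $j$, where each pair uses the part of the path after its own creation. By Lemma \ref{children} and Bessel's inequality, the expected weight of generation $1$ is $O(R\|f\|_2^2)$. By the strong Markov property, the expected weight of generation $j\geq1$ is $O(2^{-j}R\|f\|_2^2)$. Take $j=\lceil\log_2K\rceil$. Every weight is at least $1$, so generation $j$ is empty outside an event of probability $O(R\|f\|_2^2/K)$.

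If generation $j$ is empty, we follow an index $n<N$ through the at most $j$ nested windows that contain it, and apply \eqref{increment} to each. This gives
\[
\max_{n<N}|F_n(Z_\sigma)|\leq1+j(\Lambda+1)\leq C\log^2K .
\]
If $|Z_\sigma|<r$, then $P_{Z_\sigma}[|f|^2]=K/R$. By optional stopping, this has probability at most $R\|f\|_2^2/K$. Otherwise $Z_\sigma$ is the first point of the path on the circle of radius $r$. That first point is uniformly distributed, and the proposition follows.
\end{proof}

\section{Upper Bound for Theorem \ref{main}}\label{sec:upper}

The number $\kappa=\kappa_p(a)\geq1$ does not depend on the ordering, so it suffices to estimate $T^a$. Assume $\kappa<\infty$ and put $\eps_0=\frac12\kappa^{-p}$. For $\eps\leq\eps_0$ we have $\min(1,\eps D_\eps)\leq\kappa\eps^{1/p}<1$. Therefore
\begin{equation}\label{packing}
D_\eps\leq\kappa\eps^{-1/p'}\quad(\eps\leq\eps_0),\qquad D_{\eps_0}\leq2\kappa^p .
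\end{equation}
The main step is a local estimate in measure.

\begin{prop}\label{local}
Let $\beta>0$, let $J$ be a dyadic arc, and let $|f|\leq\one_A$ with $A\subset3J$. Put $\alpha=|A|/|J|$. Then
\[
\sup_n|F_n(x)|\lesssim_{p,\beta}\kappa\alpha^{1/p}
\]
for all $x\in J$ outside a set of measure at most $\beta|J|$.
\end{prop}

The proof occupies the next three subsections. Let $L\geq e^2$ be a parameter, and call a set \emph{negligible} if its measure is at most an absolute constant times $|J|/L$. We shall prove the estimate, with a constant depending on $p$ and $L$, after discarding a fixed number of negligible subsets of $J$. A large $L$ then gives the proposition. We may assume $0<\alpha\leq3$.

\subsection{Choice of a Scale}
We first discard the negligible set where $M\one_A>L\alpha$. Next, for every $\eps>0$,
\begin{equation}\label{triple}
\sum_{I\subset3J,\ |I|\leq|J|,\ \rho(I)>\eps}|I|\leq3D_\eps|J| .
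\end{equation}
Hence there is an integer $k$ with
\begin{equation}\label{depth}
4\leq k\leq4+LD_{\eps_0}\lesssim L\kappa^p
\end{equation}
such that the dyadic arcs $I\subset3J$ of length $h=2^{-k}|J|$ with $\rho(I)>\eps_0$ have total length at most $3|J|/L$. Call a dyadic arc $W\subset J$ of length $h$ \emph{good} if $\rho\leq\eps_0$ for each of the five dyadic arcs of length $h$ in $5W$. The other arcs $W$ form a negligible set, and we discard them.

\subsection{Large Scales}
Let $\zeta_J$ be the center of $J$, and put
\[
w=(1-|J|)\zeta_J,\quad\varphi(u)=\frac{u+w}{1+\ov wu},\quad r=1-2^{-k},\quad z(x)=\varphi\big(r\varphi^{-1}(x)\big).
\]
For $x\in J$ and $\zeta=\varphi^{-1}(x)$, we have $|1+\ov w\zeta|=(1-|w|^2)/|1-\ov wx|\sim1$. By \eqref{half}, also $|1+r\ov w\zeta|\sim1$. Consequently,
\begin{equation}\label{height}
1-|z(x)|^2=\frac{(1-r^2)(1-|w|^2)}{|1+r\ov w\zeta|^2}\sim h,\qquad
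|z(x)-x|=\frac{(1-r)(1-|w|^2)}{|1+r\ov w\zeta|\,|1+\ov w\zeta|}\sim h .
\end{equation}
We claim that outside a negligible set
\begin{equation}\label{large}
\sup_n|F_n(z(x))|\lesssim_{p,L}(k\alpha)^{1/p}\lesssim_L\kappa\alpha^{1/p}.
\end{equation}
The second inequality is \eqref{depth}. For the first, there are two cases.

Suppose that $k\alpha\leq1$. By \eqref{height},
\[
\int_J\sup_n|F_n(z(x))|\,dx\lesssim\int_A\int_J\frac{dx\,dy}{|x-y|+h}\lesssim k\alpha|J|,
\]
and Chebyshev's inequality proves the claim.

Suppose that $k\alpha>1$. Apply Proposition \ref{core} to $f\circ\varphi$ and $(\varphi^{-1}(a_n))$, with $R\sim k$ and $K=Lk\alpha$. We have $\|f\circ\varphi\|_2^2=P_w[|f|^2]\lesssim\alpha$, and $|(\varphi^{-1})'|=P_w\sim1/|J|$ on $J$. By \eqref{invariance}, it follows that outside a negligible set
\[
\sup_n|F_n^w(z(x))|\leq C\log^2K\lesssim_pK^{1/p}.
\]
Since $|F_n-F_n^w|\leq|F_n(w)|+P_w[|f|]\lesssim\alpha$, we again obtain \eqref{large}.

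\subsection{Small Scales}
On a good arc, the nearby zeros have low density. We treat them as a perturbation of the situation in Lemma \ref{distant}.

Let $\cI$ be the family of dyadic arcs of length at most $h$ which lie in $5W$ for some good $W$. Each of them is contained in a dyadic arc of length $h$ in $3J$ with $\rho\leq\eps_0$. The maximal arcs $I\in\cI$ with $\rho(I)>L\eps_0$ have disjoint boxes, so their total length is at most $3|J|/L$. We discard the corresponding arcs $5I$.

Fix $1<q_1<p<q_2<\infty$, depending only on $p$, and let
\[
\Phi(t)=\min\big(\alpha^{1/q_1}t^{1/q_1'},\ \alpha^{1/q_2}t^{1/q_2'}\big).
\]
This function is increasing and concave, hence subadditive, and $\Phi(2^{-l}t)\leq2^{-l/q_1'}\Phi(t)$ for $l\geq0$. Let $\eps$ run over the numbers $2^{-l}\eps_0$, $l\geq0$. If $0<\rho(I)\leq L\eps_0$, then $\eps<\rho(I)\leq L\eps$ for one of them. By \eqref{triple} and \eqref{packing},
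\begin{align*}
\sum_{I\in\cI,\ \rho(I)\leq L\eps_0}\rho(I)|I|&\lesssim_L\kappa|J|\sum_\eps\eps^{1/p}\lesssim_p|J|,\\
\sum_{I\in\cI,\ \rho(I)\leq L\eps_0}\Phi(\rho(I))|I|&\lesssim_L\kappa\alpha^{1/p}|J|\sum_\eps\min_{i=1,2}\Big(\frac\alpha\eps\Big)^{\frac1{q_i}-\frac1p}\lesssim_p\kappa\alpha^{1/p}|J| .
\end{align*}
After discarding two more negligible sets, we may assume that each remaining $x$ satisfies
\begin{equation}\label{sums}
\sum_{I\in\cI,\ x\in5I}\rho(I)\lesssim_{p,L}1,\qquad
\sum_{I\in\cI,\ x\in5I}\Phi(\rho(I))\lesssim_{p,L}\kappa\alpha^{1/p}.
\end{equation}

Let $W$ be good. Call $a_m$ \emph{near} if it lies in the box of one of the five dyadic arcs of length $h$ in $5W$. Factor $B_n=\Theta_n\Gamma_n$, where $\Theta_n$ collects the factors with near zeros. The zeros of $\Gamma_n$ are at distance at least $h$ from $3W$. Put
\[
g=f\one_{3W},\qquad H_n=\cH(\ov{B_n}g),\qquad G_n=\cH(\ov{\Gamma_n}g),
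\]
and let $G(x)=\sup_n\sup_{0\le t<1}|G_n(tx)|$ for $x\in W$. Lemma \ref{distant} with $q=\min(p,2)$ and H\"older's inequality give
\[
\sum_{W\text{ good}}\int_WG\lesssim_p|J|^{1/q'}|A|^{1/q}\lesssim\alpha^{1/p}|J| .
\]
We discard a last negligible set, so that $G(x)\lesssim_{p,L}\alpha^{1/p}$ and all $F_n$ and $H_n$ have radial limits at the remaining points $x$.

Fix such a point $x\in W$. For $j\geq0$, let $z_j=(1-2^{-j}h)x$ and $\nu_j=\sum_{a_m\text{ near}}\mu_{z_j}(m)$. Then
\begin{equation}\label{nu}
\nu_j\lesssim\sum_{i=0}^j2^{i-j}\sum_{I\in\cI,\ |I|=2^{-i}h,\ x\in5I}\rho(I).
\end{equation}
To see this, take for each near $a_m$ the largest $i\leq j$ such that $a_m\in Q(I)$ for an arc $I$ in the inner sum; the value $i=0$ always qualifies. If $i<j$, then $|x-a_m|\geq2^{-i-1}h$. If $i=j$, then $1-|z_j|=2^{-i}h$. In both cases $|1-\ov{a_m}z_j|\gtrsim2^{-i}h$, using \eqref{half} in the first. So $\mu_{z_j}(m)\lesssim2^{i-j}(1-|a_m|)/|I|$, which proves \eqref{nu}. From \eqref{nu}, \eqref{sums} and the properties of $\Phi$, we get
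\begin{equation}\label{nusums}
\sum_j\nu_j\lesssim_{p,L}1,\qquad\sum_j\Phi(\nu_j)\lesssim_{p,L}\kappa\alpha^{1/p}.
\end{equation}

We have $|b_m'(z)|=\mu_z(m)/(1-|z|^2)$, and $\mu_z(m)\sim\mu_{z_j}(m)$ on the segment $[z_j,z_{j+1}]$. Hence, uniformly in $n$,
\[
|\Theta_n(z_{j+1})-\Theta_n(z_j)|\lesssim\nu_j .
\]
Also $1-|\Theta_n(z_j)|^2\leq\nu_j$. Now write
\[
H_n(z_{j+1})-H_n(z_j)=\ov{\Theta_n(z_j)}\big(G_n(z_{j+1})-G_n(z_j)\big)+e_{n,j}.
\]
Since $|k_{z_{j+1}}-k_{z_j}|\lesssim P_{z_j}$ and $P_{z_j}[\one_A]\lesssim M\one_A(x)\leq L\alpha$, H\"older's inequality and Lemma \ref{inner} with $s=q_1'$ and $s=q_2'$ give
\[
|e_{n,j}|\lesssim P_{z_j}\big[\one_A|\Theta_n-\Theta_n(z_j)|\big]\lesssim_{p,L}\Phi(\nu_j).
\]
Summation by parts and \eqref{nusums} yield
\begin{equation}\label{small}
|H_n(x)-H_n(z_0)|\lesssim_{p,L}\Big(1+\sum_j\nu_j\Big)G(x)+\sum_j\Phi(\nu_j)\lesssim_{p,L}\kappa\alpha^{1/p}.
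\end{equation}

It remains to join the two ranges of scales. Both $|H_n(z_0)|$ and $|H_n(z(x))|$ are $O(\|g\|_1/h)$, hence $O(M\one_A(x))$. By \eqref{height},
\[
\big|(F_n-H_n)(x)-(F_n-H_n)(z(x))\big|\lesssim\int_{A\setminus3W}\frac{h\,dy}{|x-y|^2}\lesssim M\one_A(x).
\]
As $M\one_A(x)\leq L\alpha$, these bounds together with \eqref{large} and \eqref{small} prove Proposition \ref{local}.\qed

\subsection{The Global Estimate}
We finish with a good-$\lambda$ argument for local oscillations, in the manner of Str\"omberg \cite{Str}. Let $A\subset\T$ be any measurable set, $|f|\leq\one_A$, $u=\max_{n<N}|F_n|$ and $\beta=3^{-p}/8$.

Given a dyadic arc $J$, apply Proposition \ref{local} to $f\one_{3J}$. The functions $\cH(\ov{B_n}f\one_{\T\setminus3J})$ oscillate on $J$ by $O(\inf_JM\one_A)$, uniformly in $n$. So there are constants $c_J$, with $c_\T=0$, such that
\begin{equation}\label{oscillation}
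\big|\{x\in J:\ |u(x)-c_J|>\inf_JU\}\big|\leq\beta|J|,\qquad U:=C_p\kappa(M\one_A)^{1/p}.
\end{equation}
We claim that for all $\lambda>0$,
\begin{equation}\label{goodlambda}
|\{u>3\lambda\}|\leq4\beta|\{u>\lambda\}|+|\{U>\lambda\}| .
\end{equation}
This is trivial if $U>\lambda$ everywhere. Otherwise, $\Omega=\{u>\lambda\}$ has measure at most $\beta$, by \eqref{oscillation} for $J=\T$. The maximal dyadic arcs $J$ with $|J\cap\Omega|>|J|/4$ then cover almost all of $\Omega$ and satisfy $|J\cap\Omega|\leq|J|/2$. If such an arc is not contained in $\{U>\lambda\}$, then \eqref{oscillation} shows first that $c_J\leq2\lambda$, and then that
\[
|J\cap\{u>3\lambda\}|\leq\beta|J|\leq4\beta|J\cap\Omega| .
\]
Summing over $J$ gives \eqref{goodlambda}.

Since $u\in L^p$ and $4\beta3^p=\frac12$, we conclude that $\|u\|_{p,\infty}\lesssim_p\|U\|_{p,\infty}\lesssim_p\kappa|A|^{1/p}$. Letting $N\to\infty$, we get $\|T^af\|_{p,\infty}\lesssim_p\kappa|A|^{1/p}$. The bound on $L^{p,1}$ follows by splitting a function into dyadic level sets, because $L^{p,\infty}$ is normable.

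\section{Lower Bound for Theorem \ref{main}}\label{sec:lower}

Let $\mathcal N$ be the supremum on the left in Theorem \ref{main}. By \eqref{closed},
\begin{equation}\label{constant}
S_n1=1-B_n(0)B_n .
\end{equation}
This tends to $1$ by \eqref{complete}, so $\mathcal N\gtrsim_p1$. As in the example of \cite{Mna22}, we shall use a thin set of zeros ordered by their arguments. A pointwise lower bound for that example, suggested by Karagulyan, appears in \cite{Mna24}. For a general set of zeros, we use the Frostman sums of the functions
\[
v_n(x)=\frac{1-|a_n|}{|x-a_n|}\in(0,1],\qquad x\in\T .
\]

\begin{lemma}\label{frostman}
Let $J$ be a dyadic arc with $|J|\leq1/4$, and let $S$ be a finite set of indices $n$ with $a_n\in Q(J)$. Then
\[
\int_J\min\Big(1,\sum_{n\in S}v_n\Big)\lesssim_p\mathcal N\,|J|^{1/p'}\Big(\sum_{n\in S}(1-|a_n|)\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Reorder the sequence so that $S=[0,N)$ and the points $\zeta_n=a_n/|a_n|$, $n<N$, move monotonically along $J$. Take $f=1-B_N$. We have $|f|\leq2$, and Lemma \ref{inner} gives $\|f\|_s^s\lesssim_p\sum_S(1-|a_n|)$ for $s=(1+p)/2<p$. By Chebyshev's inequality,
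\[
\|f\|_{p,1}\sim_p\int_0^2|\{|f|>t\}|^{1/p}\,dt\lesssim_p\Big(\sum_{n\in S}(1-|a_n|)\Big)^{1/p}.
\]
For $n\leq N$ we have $S_nf=S_n1$. So \eqref{constant} and \eqref{half} show that
\[
T^af(x)\geq\tfrac12\delta(x),\qquad\delta(x):=\max_{n\leq N}|1-B_n(x)| .
\]

Let $x\in J$ and $n<N$. A computation gives
\[
|1-b_n(x)|=|1+\ov{\zeta_n}x|\,v_n(x)\geq v_n(x),\qquad
\operatorname{Im}b_n(x)=-P_{a_n}(x)\operatorname{Im}(\ov{\zeta_n}x).
\]
Suppose that $\delta(x)<1$. Then the principal arguments $\vartheta_n$ of $B_n(x)$ lie in $(-\frac\pi3,\frac\pi3)$ and satisfy $|\vartheta_n|\leq\frac\pi2\delta(x)$. The difference $\vartheta_{n+1}-\vartheta_n$ is therefore the principal argument of $b_n(x)$, and by our ordering it changes sign at most once. Hence
\[
\sum_{n<N}v_n(x)\leq\sum_{n<N}|\vartheta_{n+1}-\vartheta_n|\leq2\pi\delta(x).
\]
In all cases, $T^af\gtrsim\min(1,\sum_Sv_n)$ on $J$. Finally, $\int_JT^af\lesssim_p|J|^{1/p'}\|T^af\|_{p,\infty}$.
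\end{proof}

Fix $0<\eps\leq1$. Let $\cF$ be a finite nonempty family of dyadic arcs with $|I|\leq1/4$ and $\rho(I)>\eps$, and let $D=\Car\cF$. The supremum defining $D$ is attained at some $J\in\cF$. We remove from $\cF$ the arcs that are not contained in $J$. The function $g=\sum_{I\in\cF}\one_I$ then satisfies
\[
\int g=D|J|,\qquad\int g^2\leq2\sum_{I\in\cF}\ \sum_{I'\in\cF,\ I'\subset I}|I'|\leq2D^2|J| .
\]
By the Paley-Zygmund inequality,
\begin{equation}\label{PZ}
|\{g\geq D/2\}|\geq|J|/8 .
\end{equation}

Next we choose numbers $t_n\in[0,1]$, only finitely many of them nonzero. Start with $t_n=0$ and go through the arcs $I\in\cF$ in order of increasing length. When $I$ is reached, the sum $\sum_{a_n\in Q(I)}t_n(1-|a_n|)$ is at most $\eps|I|$, by induction. Since $\rho(I)>\eps$, we can raise finitely many of the $t_n$ in this sum until it equals $\eps|I|$. At the end, $t_n=0$ unless $a_n\in Q(J)$, and
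\[
\sum_nt_n(1-|a_n|)=\eps|J|,\qquad\sum_{a_n\in Q(I)}t_n(1-|a_n|)\geq\eps|I|\quad(I\in\cF).
\]
The sum of $1/|I|$ over all dyadic $I$ with $x\in I$ and $a_n\in Q(I)$ is $O(1/|x-a_n|)$. Therefore $\sum_nt_nv_n\gtrsim\eps g$.

Let $S$ be a random set containing each $n$ independently with probability $t_n$. Then
\[
\Ex\min\Big(1,\sum_{n\in S}v_n\Big)\geq\Ex\Big(1-\prod_{n\in S}(1-v_n)\Big)=1-\prod_n(1-t_nv_n)\gtrsim\min(1,\eps g).
\]
Take expectations in Lemma \ref{frostman}, using \eqref{PZ} on the left and Jensen's inequality on the right. We obtain
\[
\min(1,\eps D)\lesssim_p\mathcal N\eps^{1/p}.
\]
The arcs of length $1$ and $1/2$ contribute at most $2$ to $D_\eps$. Taking the supremum over $\cF$, we get $\eps^{-1/p}\min(1,\eps D_\eps)\lesssim_p\mathcal N+1\lesssim_p\mathcal N$. This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{disc} and \ref{sets}}\label{sec:deduce}

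\begin{proof}[Proof of Theorem \ref{sets}]
For $1\leq D\leq\infty$, we have
\[
\sup_{0<\eps\leq1}\eps^{-1/p}\min(1,\eps D)=D^{1/p}.
\]
If all $a_n$ lie in $E$, then $D_\eps\leq D(E)$. By Theorem \ref{main}, $T^a$ is of restricted weak type $(q,q)$ with constant $C_qD(E)^{1/q}$ for every $1<q<\infty$. The Marcinkiewicz interpolation theorem, applied between two exponents on either side of $p$, gives $\|T^a\|_{L^p\to L^p}\lesssim_pD(E)^{1/p}$.

Conversely, pick a point of $E$ in each box $Q(I)$ that meets $E$, and let $a$ list each of these points infinitely often. Then \eqref{complete} holds and $D_\eps=D(E)$ for all $\eps$. Every rearrangement of $a$ lies in $E$, so Theorem \ref{main} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The box $Q(I)$ meets $E=\{|z|\leq r\}$ exactly when $|I|\geq1-r$. Thus $D(E)=1+\lfloor\log_2\frac1{1-r}\rfloor$, and Theorem \ref{sets} applies.
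\end{proof}

\begin{proof}[Proof of Corollary \ref{regions}]
The equivalence of porosity and packing is well known; compare \cite{BNT,Vas}. We recall the argument. If $E$ is porous with parameter $m$, then the arcs $I\subset J$ of length $2^{-j}|J|$ whose boxes meet $E$ have total length at most $(1-2^{-m})^{\lfloor j/m\rfloor}|J|$. So $D(E)\leq m2^m$. If the condition fails for $m$, then $D(E)\geq m+1$.

If $Q(I)$ meets $\zeta\Delta$, then the distance from $\zeta$ to $I$ is $O(|I|)$. So for a union of $k$ triangles, only $O(k)$ boxes of each size meet $E$, and
\[
D(E)\lesssim\sum_{j\geq0}\min(1,k2^{-j})\lesssim\log(1+k).
\]
If the $\zeta_j$ are equidistant, every box with $|I|\geq2/k$ meets $E$, and $D(E)\gtrsim\log(1+k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
If $\gamma<1/p'$, then $\kappa_q(a)<\infty$ for all $q$ near $p$, and we interpolate. If $\gamma>1/p'$, then $\kappa_p(a)=\infty$. This remains true after finitely many terms are deleted, since they affect $\rho(I)$ for only finitely many $I$. By Theorem \ref{main}, after any finite initial segment we can therefore append a finite block of unused terms whose own maximal partial sum operator has arbitrarily large norm on $L^p$. If the initial segment has length $m$, then $\ov{B_m}(S_{m+n}-S_m)(B_mf)$ is the $n$th partial sum of $f$ for the block. So the full maximal operator has at least half the norm of the operator for the block. We append blocks with norms tending to infinity, and after each block we insert the first unused term of $a$. This gives the required permutation.
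\end{proof}

\appendix
\section{M\"obius Invariance in $L^p$}

The norm of $T^a$ on $L^2$ is unchanged when an automorphism of the disc is applied to the zeros. In \cite{Mna22} it is asked whether the same holds on $L^p$ up to constants. It does, by the argument of Stein \cite{Ste} for power weights.

\begin{prop}
Let $1<p<\infty$, let $\varphi$ be an automorphism of $\D$, and let $\tilde a_n=\varphi^{-1}(a_n)$. Then $\|T^a\|_{L^p\to L^p}\sim_p\|T^{\tilde a}\|_{L^p\to L^p}$.
\end{prop}

\begin{proof}
The map $f\mapsto(f\circ\varphi)\sqrt{\varphi'}$ is unitary on $L^2$ and takes $B_nH^2$ onto $\tilde B_nH^2$ for each $n\geq0$. So it intertwines $S_n$ and $\tilde S_n$. On $\T$, the function $|\varphi'|$ is a constant multiple of $d^{-2}$, where $d(x)=|x-\varphi^{-1}(0)|$. By a change of variables, the norm of $T^a$ on $L^p$ equals that of
\[
g\mapsto d^{\,s}\,T^{\tilde a}(d^{-s}g),\qquad s=1-2/p .
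\]
By \eqref{closed}, the kernel of $\tilde S_n$ is bounded by $2/|x-y|$. Hence the last operator is dominated by $T^{\tilde a}g$ plus the integral of $|g|$ against the kernel
\[
\frac{2\,|1-(d(x)/d(y))^s|}{|x-y|}\lesssim\frac{1+(d(x)/d(y))^s}{d(x)+d(y)} .
\]
Here we used that $d$ is $1$-Lipschitz. The set $A_j=\{2^{-j}<d\leq2^{1-j}\}$ has measure $O(2^{-j})$, and $-1/p<s<1/p'$. By H\"older's inequality, this kernel maps $L^p(A_j)$ to $L^p(A_i)$ with norm $O(2^{-c_p|i-j|})$ for some $c_p>0$. It is therefore bounded on $L^p$, uniformly in $\varphi$. Since $\|T^{\tilde a}\|_{L^p\to L^p}\geq1$, one inequality follows, and the other follows by symmetry.
\end{proof}

\end{document}
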